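\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sT}{{\mathbb T}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\sI}{{\mathbb I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\vp}{\varphi}
\newcommand{\im}{\mathrm{im}\,}
\newcommand{\ind}{\mathrm{ind}\,}
\newcommand{\coker}{\mathrm{coker}\,}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\begin{center}
{\large\sc FREDHOLMNESS AND INVERTIBILITY OF\\[1ex]
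TOEPLITZ PLUS HANKEL OPERATORS WITH\\[1ex]
BOUNDED MATCHING GENERATING FUNCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

{\footnotesize\textbf{Abstract.}
Toeplitz plus Hankel operators $T(a)+H(b)$ on $H^p$, $1<p<\infty$, are
studied for arbitrary $a,b\in L^\infty$ with $a(t)a(1/t)=b(t)b(1/t)$.
Necessary and sufficient conditions for Fredholmness are obtained, and the
defect numbers of every Fredholm operator of this class are determined. The
conditions involve two scalar factorizations with Muckenhoupt weights and
inner middle factors. The proof rests on an extension of the Devinatz--Widom
theorem to all $p$: a Toeplitz operator on $H^p$ is left-invertible if and
only if its generating function is the product of an inner function and the
generating function of an invertible Toeplitz operator.}

\vspace{5mm}

\section{Introduction}

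The invertibility of an operator $T(a)+H(b)$ on the Hardy space $H^p$ is, in
general, a factorization problem for a $2\times2$ matrix function \cite{E}.
More can be said under the matching condition
\begin{equation}\label{match}
a\wt a=b\wt b,\qquad \wt a(t):=a(1/t),
\end{equation}
where the scalar functions $c=ab^{-1}$ and $d=b\wt a^{-1}$ play the leading
role. Didenko and Silbermann \cite{DS1} considered Fredholm operators with
piecewise continuous $a$ and $b$. They proved that $T(a)+H(b)$ is
right-invertible (left-invertible) if the indices of $T(c)$ and $T(d)$ on
$H^s$ are non-negative (non-positive) for $s$ slightly greater than $p$.
Independently, Basor and Ehrhardt \cite{BE3} found a Fredholm criterion and
the defect numbers for all piecewise continuous pairs satisfying
\eqref{match}.

For merely bounded functions, the available results need further hypotheses.
The kernel descriptions and invertibility conditions of \cite{DS2,DS3} rely on
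Fredholmness or one-sided invertibility of $T(c)$ and $T(d)$. The defect
formulas of \cite{BE3} hold if one already knows that $T(a)+H(b)$ is Fredholm
and that $c$ and $\wt d$ have antisymmetric factorizations. An example in
\cite{BE3} shows that the first property does not imply the second. A scalar
Fredholm criterion for bounded functions is known for the special operators
$T(a)+H(a)$ \cite{BE1,BE2}. A survey is given in \cite{DS4}.

In this paper \eqref{match} is the only assumption. We show that if
$T(a)+H(b)$ is Fredholm, then $c$ and $\wt d$ always have antisymmetric
factorizations, provided that inner functions are admitted as middle factors.
The outer factors satisfy a Muckenhoupt condition, and the two indices $n,m$
are either both finite or both infinite. Conversely, factorizations with
finite indices imply Fredholmness. For infinite indices one has to add the
Fredholmness of an explicit truncated multiplication operator, and we prove
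that no condition on $c$ and $d$ alone can replace this requirement. In both
cases we obtain the defect numbers, hence necessary and sufficient conditions
for one-sided invertibility (Theorem~\ref{main} and Corollary~\ref{cor}).

The main difficulty is the existence of the factorizations. It leads to a
question about ordinary Toeplitz operators: if $T(G)$ is left-invertible on
$H^p$, is $G=\theta G_0$ with $\theta$ inner and $T(G_0)$ invertible? For
$p=2$ this follows from the Devinatz--Widom theorem \cite[Chapter~2]{BS}.
Invertibility on $H^p$ is characterized by Muckenhoupt weights \cite{R,BK}, and
factorizations with inner factors are studied in \cite{DG}. We have not found
an answer for $p\ne2$ in the literature. Section~\ref{s3} gives an affirmative
one.

\section{Spaces and operators}\label{s2}

Throughout, $1<p<\infty$ and $1/p+1/q=1$. Integrals without a differential are
taken with respect to normalized Lebesgue measure on the unit circle $\sT$,
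and $\sT_+$ is the upper half-circle. We write $GL^\infty$ for the invertible
elements of $L^\infty$ and $N^+$ for the Smirnov class, so that
$N^+\cap L^p=H^p$. Standard facts on Hardy spaces, including the theorems of
Nehari and Frostman, can be found in \cite{G}. The relation $u\asymp v$ means
that $u/v$ lies between two positive constants. A function $f$ is even if
$\wt f=f$ and odd if $\wt f=-f$.

Let $P$ be the Riesz projection, $Q=I-P$ and $Jf=\ol t\wt f$. On $H^p$ we set
$T(a)f=Paf$ and $H(b)f=PbJf$. We use the bilinear form
\[
\langle u,v\rangle:=\int tuv .
\]
It satisfies $\langle Ju,v\rangle=\langle u,Jv\rangle$, the annihilator of
$H^p$ in $L^q$ is $H^q$, and $\langle f,Jh\rangle$ identifies $H^q$ with the
dual of $H^p$.

For a linear operator $A:X\to Y$ we put $\coker A=Y/\im A$. A bounded operator
between Banach spaces is Fredholm if and only if its kernel and cokernel are
finite-dimensional. An operator $R$ is a left regularizer of $A$ if $RA-I$ is
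compact. If $T(a)+H(b)$ is Fredholm, then $a\in GL^\infty$
\cite[Proposition~2.2]{BE3}. The same is true if $T(a)$ is left-invertible
\cite[Chapter~2]{BS}.

A weight is a measurable function that is positive almost everywhere. Let
$(w)_E$ denote the mean of $w$ over $E$. A weight on $\sT$, or on the interval
$\sI:=(-1,1)$, belongs to $A_p$ if
\[
[w]_p:=\sup_E\,(w)_E\,(w^{1-q})_E^{\,p-1}<\infty ,
\]
where $E$ runs through all arcs or subintervals. Thus $w\in A_p$ if and only
if $w^{1-q}\in A_q$. The inequality $[V]_2\le C$ holds if and only if
$(V)_E(|\vp|)_E^2\le C(|\vp|^2V)_E$ for all $E$ and $\vp$. Hence it defines a
convex cone of weights. We need the following known results.

\begin{itemize}
\item[(W1)] The Cauchy singular integral operator on $\sT$ or $\sI$ is bounded
on $L^p(w)$ if $w\in A_p$ \cite{HMW,BK}.
\item[(W2)] If $V\in A_2$, then $\|V\|_{1+\varepsilon}\le C\|V\|_1$, where
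$\varepsilon>0$ and $C$ depend only on a bound for $[V]_2$
\cite[Chapter~IV]{GR}.
\item[(W3)] If $V\in A_2$ and $\cM$ is the Hardy--Littlewood maximal operator,
then
\[
\int\Big(\sum_j(\cM h_j)^p\Big)^{2/p}V\le
C\int\Big(\sum_j|h_j|^p\Big)^{2/p}V,
\]
where $C$ depends only on $p$ and a bound for $[V]_2$ \cite{AJ}. (The version
on $\sT$ follows from that on the line by periodic extension of $V$.)
\item[(W4)] For $G\in GL^\infty$, the operator $T(G)$ is Fredholm on $H^p$ if
and only if $G=G_-t^\nu G_+$ with $\nu\in\sZ$, $G_+\in H^q$,
$G_+^{-1}\in H^p$, $G_-\in\ol{H^p}$, $G_-^{-1}\in\ol{H^q}$ and
$|G_+|^{-p}\in A_p$. It is invertible if $\nu=0$ \cite{BS,BK}.
\end{itemize}

\begin{lemma}\label{compact}
If $G\in L^\infty$ and $\kappa>1$, then $y\mapsto PGy$ is a compact operator
from $\ol{H^\kappa}$ to $L^1$.
\end{lemma}

\begin{proof}
Choose $r<\infty$ with $1/r+1/\kappa<1$. Then
$\|PGy\|_1\le C\|G\|_r\|y\|_\kappa$. Trigonometric polynomials are dense in
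$L^r$, and they generate operators of finite rank.
\end{proof}

The next lemma is a change of density in the sense of Johnson and Jones
\cite{JJ} and Rubio de Francia \cite[Chapter~VI]{GR}. We include its short
proof.

\begin{lemma}\label{density}
Let $p>2$, $r=p/(p-2)$, and let $L$ be a bounded operator on $L^p$. For every
weight $u\in L^r$ there is a weight $U\ge u$ such that
$\|U\|_r\le2\|u\|_r$ and
\[
\int|L\vp|^2U\le2\|L\|^2\int|\vp|^2U,\qquad \vp\in L^p .
\]
\end{lemma}

\begin{proof}
The set $\Omega=\{v\ge0:\|v\|_r\le\|u\|_r\}$ is convex and weakly compact. Fix
$u_k\in\Omega$. For finite families $\vp_j\in L^p$, the functions
\[
v\mapsto\|L\|^2\int\sum|\vp_j|^2v-\int\sum|L\vp_j|^2u_k
\]
are affine and weakly continuous, and they form a convex cone. By the
Marcinkiewicz--Zygmund inequality, the $\ell^2$-valued extension of $L$ has
norm $\|L\|$. Since $r$ is conjugate to $p/2$, each of these functions is
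therefore non-negative somewhere on $\Omega$. By the minimax theorem they are
all non-negative at one point $u_{k+1}\in\Omega$. Start with $u_0=u$ and put
$U=\sum_{k\ge0}2^{-k}u_k$.
\end{proof}

\section{Left invertibility of Toeplitz operators on $H^p$}\label{s3}

\begin{theorem}\label{left}
For $G\in L^\infty$ the following assertions are equivalent.
\begin{enumerate}
\item $T(G)$ is left-invertible on $H^p$.
\item $G=\theta hf/\ol f$, where $\theta$ is inner, $h^{\pm1}\in H^\infty$, and
$f$ is an outer function with $|f|^q\in A_q$.
\item $G=\theta G_0$, where $\theta$ is inner and $T(G_0)$ is invertible on
$H^p$.
\end{enumerate}
\end{theorem}

The idea is to transfer the left inverse to weighted $L^2$-spaces, where the
argument of Helson and Szeg\H{o} \cite{HS} applies. This gives a different
factorization for each weight. A fixed point argument then produces one
factorization that serves for $L^p$. Fixed point theorems have been used for
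other problems on weights by Rutsky \cite{Ru}.

\begin{proof}
By (W4), (ii) implies (iii). Since $T(\theta G_0)=T(G_0)T(\theta)$ and
$T(\ol\theta)T(\theta)=I$, (iii) implies (i).

Assume (i). Dividing $G$ by the outer function with modulus $|G|$, we may
suppose that $|G|=1$. Let $R$ be a left inverse of $T(G)$, and put $L=RP$ and
$K=\sqrt2\|L\|$. Then
\[
L(Gf_++f_-)=f_+,\qquad f_+\in PL^p,\quad f_-\in QL^p,
\]
and $K>1$. The constants $C_0,C_1,\dots$ below depend only on $p$ and $K$.

\smallskip
\emph{Step 1.} Let $\cU$ be the convex cone of all weights $U$ with
$U^{\pm1}\in L^1$ such that
\begin{equation}\label{angle}
\int|f_+|^2U\le K^2\int|Gf_++f_-|^2U
\end{equation}
for all trigonometric polynomials $f_+=Pf_+$ and $f_-=Qf_-$. We claim that if
$\Phi,\Psi\ge1$ are bounded, $\|\Phi\|_p\le2$ and $\|\Psi\|_q\le2$, then some
$U\in\cU$ satisfies
\begin{equation}\label{two}
\int\Phi^2U<C_0,\qquad\int\Psi^2U^{-1}<C_0 .
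\end{equation}
For $p=2$ take $U=1$. For $p>2$ apply Lemma~\ref{density} to $u=\Psi^{2-q}$.
Here $u^r=\Psi^q$, and the two integrals are at most $\|\Phi\|_p^2\|U\|_r$ and
$\int\Psi^q$. For $p<2$ apply the lemma to the adjoint $L^*$ on $L^q$ and to
$u=\Phi^{2-p}$. This gives a weight $U'$, and we put $U=1/U'$. Then
\eqref{two} follows in the same way. By duality,
$\int|L\vp|^2U\le K^2\int|\vp|^2U$ for bounded $\vp$, so $U\in\cU$.

\smallskip
\emph{Step 2.} Let $\cW$ be the convex cone of all weights $w$ with
$Gw\in H^{1/2}$. We claim that for each $U\in\cU$ there is $w\in\cW$ with
$[w/U]_2\le C_1$.

Write $U=|o|^2$ with $o\in H^2$ outer, and put $\delta=(1-K^{-2})^{1/2}$.
Minimizing the right-hand side of \eqref{angle} over scalar multiples of
$f_-$, we get
\[
\Big|\int G\,\frac{\ol o}{o}\,(of_+)(o\ol{f_-})\Big|\le
\delta\,\|of_+\|_2\,\|o\ol{f_-}\|_2 .
\]
The functions $of_+$ are dense in $H^2$, and the functions $o\ol{f_-}$ are dense
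in $tH^2$. By Nehari's theorem there is $h_1\in H^\infty$ with
$|G\ol o/o-h_1|\le\delta$. Hence
\[
h_1\ol Go/\ol o=|h_1|e^{iv},\qquad 1-\delta\le|h_1|\le2,\qquad
|v|\le\arcsin\delta<\pi/2 .
\]
Let $v^*$ be the conjugate function of $v$ and $h_2=\exp(v^*-iv)$. Then
$h_2^{\pm1}\in H^1$ and $|h_2^{\pm1}|\le K\,\mathrm{Re}\,h_2^{\pm1}$. So at each
point of the disk, the product of the Poisson integrals of $|h_2|$ and
$|h_2|^{-1}$ is at most $K^2$. This bounds $[\,|h_2|\,]_2$ in terms of $K$. The
weight $w=|h_1h_2|U$ satisfies $Gw=h_1h_2o^2\in H^{1/2}$, which proves the
claim.

\smallskip
\emph{Step 3.} By a test we mean a triple $\tau=(E,\vp,\psi)$, where $E$ is an
arc and $\vp,\psi\ge0$ are bounded functions with $\|\vp\|_p\le1$ and
$\|\psi\|_q\le1$. Put
\[
\tau(w)=(w^{1/2}\vp)_E\int_Ew^{-1/2}\psi .
\]
We claim that there is $\kappa=\kappa(p,K)>1$ such that, for any tests
$\tau_j=(E_j,\vp_j,\psi_j)$, $1\le j\le N$, some $w\in\cW$ satisfies
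\begin{equation}\label{tests}
\|w^{\pm1/2}\|_\kappa\le C_2,\qquad\tau_j(w)\le C_3\quad(1\le j\le N).
\end{equation}

For $\lambda$ in the simplex $\Sigma=\{\lambda_j\ge0,\ \sum\lambda_j=1\}$ put
\[
\Phi_\lambda=1+\Big(\sum\lambda_j\vp_j^p\Big)^{1/p},\qquad
\Psi_\lambda=1+\Big(\sum\lambda_j\psi_j^q\Big)^{1/q}.
\]
These functions satisfy the hypotheses of Step~1 and depend continuously on
$\lambda$ in $L^\infty$. Hence there are a finite open cover of $\Sigma$ and
weights $U_k\in\cU$ such that $U_k$ satisfies \eqref{two} for
$\Phi_\lambda,\Psi_\lambda$ whenever $\lambda$ lies in the $k$-th set of the
cover. Take a subordinate partition of unity $(\chi_k)$ and put
\[
U(\lambda)=\sum_k(\chi_k(\lambda)+\varepsilon)U_k\in\cU .
\]
If $\varepsilon>0$ is small, then, by convexity of $x\mapsto1/x$,
\begin{equation}\label{twob}
\int\Phi_\lambda^2U(\lambda)\le C_0+1,\qquad
\int\Psi_\lambda^2U(\lambda)^{-1}\le C_0,\qquad\lambda\in\Sigma .
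\end{equation}

Since $\varepsilon>0$, each $\mu\in\Sigma$ has a neighborhood in which
$1/2\le U(\lambda)/U(\mu)\le2$ almost everywhere. By Step~2, choose
$w_\mu\in\cW$ with $[w_\mu/U(\mu)]_2\le C_1$ and $\int w_\mu/U(\mu)=1$. Take a
finite partition of unity $(\chi'_l)$ subordinate to these neighborhoods, and
put
\[
w(\lambda)=\sum_l\chi_l'(\lambda)w_{\mu_l}\in\cW,\qquad
V(\lambda)=w(\lambda)/U(\lambda).
\]
The cone property of $A_2$ gives $[V(\lambda)]_2\le4C_1$, and
$1/2\le\int V(\lambda)\le2$. By (W2), the functions $V(\lambda)^{\pm1}$ are
bounded in $L^r$ for some $r>1$. By \eqref{twob}, the functions
$U(\lambda)^{\pm1}$ are bounded in $L^1$. The exponent and the bounds depend
only on $p$ and $K$. H\"older's inequality now yields the first estimate in
\eqref{tests} for every $w(\lambda)$. Moreover, $w(\lambda)$ lies between
$\min_lw_{\mu_l}$ and $\max_lw_{\mu_l}$, so $\tau_j(w(\lambda))$ is continuous
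in $\lambda$ by dominated convergence.

Fix $\lambda$, omit it from the notation, and put
$y_j=\lambda_j^{1/p}w^{1/2}\vp_j$. By H\"older's inequality, (W3) for the weight
$V^{-1}=U/w$, and \eqref{twob},
\begin{align*}
\sum_j\lambda_j\tau_j(w)
&\le\int w^{-1/2}\,\Psi\,\Big(\sum_j(\cM y_j)^p\Big)^{1/p}\\
&\le\Big(\int\Psi^2U^{-1}\Big)^{1/2}
\Big(\int\Big(\sum_j(\cM y_j)^p\Big)^{2/p}V^{-1}\Big)^{1/2}\\
&\le C\Big(\int\Psi^2U^{-1}\Big)^{1/2}\Big(\int\Phi^2U\Big)^{1/2}\le C_3 .
\end{align*}
Thus the continuous functions $z_j(\lambda)=\tau_j(w(\lambda))-C_3$ satisfy
$\sum\lambda_jz_j(\lambda)\le0$ on $\Sigma$.

We finish as in the Gale--Nikaido--Debreu lemma. Put $z_j^+=\max(z_j,0)$ and
$z=\sum z_j^+$. By Brouwer's theorem, the map
$\lambda\mapsto((\lambda_j+z_j^+)/(1+z))_j$ has a fixed point in $\Sigma$. At
this point $z\lambda_j=z_j^+$ for all $j$, so that
$\sum(z_j^+)^2=z\sum\lambda_jz_j\le0$. Hence all $z_j\le0$, and \eqref{tests} is
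proved.

\smallskip
\emph{Step 4.} Enumerate the tests for which the endpoints of $E$ have rational
arguments and $\vp,\psi$ belong to fixed countable dense sets of admissible
functions. Let $w_N$ satisfy \eqref{tests} for the first $N$ tests, and let
$f_N\in H^\kappa$ be outer with $|f_N|^2=w_N$. Then $Gw_N=\theta_Nf_N^2$ with
$\theta_N$ inner. Consequently,
\[
G\ol{f_N}=\theta_Nf_N\in H^1,\qquad f_N=P\big(G\,\ol{\theta_Nf_N}\big).
\]
By Lemma~\ref{compact}, a subsequence of $(f_N)$ converges in $L^1$ and almost
everywhere to a function $F$. Both $F$ and $G\ol F$ belong to $H^1$. By Fatou's
lemma, $1/F\in L^\kappa$ and $\tau(|F|^2)\le C_3$ for every test in the list.
Taking the supremum over $\vp$ and $\psi$, we obtain
\[
(|F|^q)_E^{1/q}\,(|F|^{-p})_E^{1/p}\le C_3
\]
for all arcs in the list, and then for all arcs. Thus $|F|^q\in A_q$. The
functions $F$ and $G\ol F$ have the same modulus, so $F=\theta'f$ and
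$G\ol F=\theta''f$ with $f$ outer and $\theta',\theta''$ inner. Hence
$G=\theta'\theta''f/\ol f$.
\end{proof}

\section{A method to study operators with matching generating
functions}\label{s4}

As in \cite{DS1}, we call $(a,b)$ a matching pair if \eqref{match} holds, and
$g\in L^\infty$ a matching function if $g\wt g=1$. For a matching pair with
$a\in GL^\infty$, the subordinated functions $c=a/b$ and
$d=b/\wt a=a/\wt b$ are matching functions.

For a matching function $g$ put
\[
X^p(g)=\{u\in L^p:u=gJu\},\qquad Z^p(g)=H^p\cap X^p(g),
\]
and define
\[
B_g:H^p\to X^p(g),\qquad B_gf=gf+Jf .
\]
Restriction to $\sT_+$ maps $X^p(g)$ isomorphically onto $L^p(\sT_+)$. If
$u\in X^p(g)$ and $v\in X^q(\wt g)$, then $tuv$ is even. Hence
$\langle u,v\rangle=2\int_{\sT_+}tuv$, and $X^q(\wt g)$ is the dual of $X^p(g)$.
For $e\in GL^\infty$ we have $eX^p(g)=X^p(ge/\wt e)$. Finally, for every inner
function $\theta$,
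\begin{equation}\label{shift}
B_{g\theta/\wt\theta}=\wt\theta^{-1}B_g\,T(\theta).
\end{equation}

The following splitting is a scalar counterpart of the triangular
factorization used in \cite{DS1,DS2}. Unlike that factorization, it does not
involve $T(a)-H(b)$.

\begin{proposition}\label{split}
\begin{enumerate}
\item The adjoint of $B_g:H^p\to X^p(g)$ is $2P:X^q(\wt g)\to H^q$, and its
kernel is $JZ^q(g)$.
\item If $(a,b)$ is a matching pair and $a\in GL^\infty$, then
\[
T(a)+H(b)=\tfrac12\,B_{\wt d}^{\,*}\;b\,B_c ,
\]
where $B_c$ acts on $H^p$, $B_{\wt d}$ acts on $H^q$, and multiplication by $b$
is an isomorphism of $X^p(c)$ onto $X^p(d)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $v\in X^q(\wt g)$, then $gv=Jv$. Therefore
$\langle B_gf,v\rangle=2\langle f,Jv\rangle=2\langle f,JPv\rangle$. Also
$Pv=0$ if and only if $Jv\in H^q$, and $JX^q(\wt g)=X^q(g)$. This proves (i).
For (ii), note that $cb/\wt b=d$ and $P(bB_cf)=P(af+bJf)$.
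\end{proof}

From now on we write $t=e^{i\xi}$, and $x=\cos\xi\in\sI$ for $t\in\sT_+$.

\begin{definition}\label{def}
A matching function $g$ is called \emph{$p$-factorable} if
\begin{equation}\label{fac}
g=\frac{\theta g_+}{\wt\theta\,\wt g_+},
\end{equation}
where the factors have the following properties.
\begin{enumerate}
\item Either $\theta=t^n$ with $n\in\sZ$, or $\theta$ is an inner function
which is not a finite Blaschke product. In the latter case we put $n=\infty$.
\item $(1+t)g_+\in H^q$ and $(1-t)g_+^{-1}\in H^p$.
\item There is a constant $C$ such that, for all intervals $E\subset(0,\pi)$,
\[
\Big(\int_E|(1+t)g_+|^q\,d\xi\Big)^{1/q}
\Big(\int_E|(1-t)g_+^{-1}|^p\,d\xi\Big)^{1/p}\le C\int_E\sin\xi\,d\xi .
\]
\end{enumerate}
We call $n$ the index of the factorization.
\end{definition}

For finite $n$, conditions (i) and (ii) define the antisymmetric factorization
of \cite{BE3}. Condition (iii) is of the type introduced in \cite{BE2} for
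$T(a)+H(a)$. Since $|1-t^2|=2\sin\xi$, it is equivalent to each of the
relations
\[
\omega(x):=\frac{|(1+t)g_+|^q}{\sin\xi}\in A_q(\sI),\qquad
\sigma(x):=\frac{|(1-t)g_+^{-1}|^p}{\sin\xi}\in A_p(\sI).
\]
The product of the two functions in (ii) is outer, so $g_+^{\pm1}\in N^+$.
Moreover, $|\wt g_+|\asymp|g_+|$. With \eqref{fac} we associate the space
\[
Y^q(\theta,g_+)=\{y:\ \wt y=y,\ \ \ol t\theta y\in N^+,\ \ (1+t)g_+y\in L^q\},
\]
normed by $\|(1+t)g_+y\|_q$. We write $n^\pm=\max(\pm n,0)$.

\begin{theorem}\label{scalar}
The operator $B_g:H^p\to X^p(g)$ has a left regularizer if and only if $g$ is
$p$-factorable. In this case $\im B_g$ is closed,
\begin{equation}\label{defB}
\dim\ker B_g=n^-,\qquad\dim\coker B_g=n^+,
\end{equation}
and
\begin{equation}\label{Z}
Z^q(g)=(1+\ol t)\,\theta g_+\,Y^q(\theta,g_+).
\end{equation}
If $n<\infty$, then $Y^q(\theta,g_+)$ is the space of polynomials in $\cos\xi$
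of degree less than $n$, which is $\{0\}$ for $n\le0$.
\end{theorem}

In particular, $n$ is determined by $g$ and $p$.

\begin{proof}
\emph{Step 1: passage to the interval.} Let $S$ be the Cauchy singular
integral operator on $\sI$, and put $P_\pm=(I\pm S)/2$. For $\vp$ in the space
$\mathcal L=L^p(\sI,(1-x^2)^{-1/2})$, let $\vp^\circ\in L^p$ be the odd function
equal to $\vp(x)$ on $\sT_+$, and put $F=P\vp^\circ$. Then
$\vp^\circ=F-\wt F$, and $\vp\mapsto\ol tF$ is an isomorphism of $\mathcal L$
onto $H^p$. For $0<|z|<1$,
\[
F(z)=\frac1{2\pi}\int_0^\pi\vp(\cos\xi)
\Big(\frac1{1-z\ol t}-\frac1{1-zt}\Big)d\xi
=\frac{-1}{2\pi i}\int_{-1}^1\frac{\vp(x)\,dx}{x-\frac12(z+z^{-1})}.
\]
The upper half of the disk is mapped by $(z+z^{-1})/2$ to the lower
half-plane. The Plemelj formulas therefore give
\begin{equation}\label{plemelj}
F(t)=(P_-\vp)(x),\qquad F(\ol t)=-(P_+\vp)(x),\qquad t\in\sT_+ .
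\end{equation}
Hence, on $\sT_+$,
\begin{equation}\label{D}
B_g(\ol tF)=g\ol t\,D\vp,\qquad D:=GP_++P_-,\qquad G(x):=-t/g(t).
\end{equation}

\smallskip
\emph{Step 2: sufficiency.} Let $g$ be $p$-factorable, and assume first that
$\theta=1$. We show that $B_g$ is invertible (cf.\ \cite{BE1,BE2}). Note that
$\wt g_+B_gf=(I+J)(g_+f)$. If $B_gf=0$, then the function $(1+t)g_+f\in H^1$ is
odd, and hence zero.

Let $u\in X^p(g)$. Then $J(\wt g_+u)=\wt g_+u$, so the function
$\vp^\circ:=\wt g_+u/(1-\ol t)$ is odd. The elements $u$ for which $\vp^\circ$
is bounded form a dense subspace of $X^p(g)$. For such $u$ put
$F=P\vp^\circ$ and $f=(1-\ol t)F/g_+\in N^+$. Then
\[
(I+J)(g_+f)=(1-\ol t)(F-\wt F)=\wt g_+u .
\]
By \eqref{plemelj} and (W1),
\[
\|f\|_p^p\asymp\int_\sI(|P_+\vp|^p+|P_-\vp|^p)\,\sigma\,dx
\le C\int_\sI|\vp|^p\sigma\,dx\asymp\|u\|_p^p .
\]
Thus $f\in H^p$, $B_gf=u$ and $\|f\|_p\le C\|u\|_p$. It follows that $B_g$ is
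onto.

In the general case put $g_0=g_+/\wt g_+$, so that $B_{g_0}$ is invertible. If
$n\ge0$, then $B_g=\wt\theta^{-1}B_{g_0}T(\theta)$ by \eqref{shift}. This
operator is left-invertible, and its cokernel is isomorphic to
$H^p/\theta H^p$. If $n<0$, then $B_{g_0}=t^{|n|}B_gT(t^{|n|})$. So $B_g$ is onto
and has a kernel of dimension $|n|$. This proves \eqref{defB}, the closedness
of the range, and the existence of a left regularizer.

Write a function $k$ as $(1+\ol t)\theta g_+y$. The equation $k=gJk$ means that
$y$ is even, and $k\in N^+$ means that $\ol t\theta y\in N^+$. This gives
\eqref{Z}. If $n<\infty$, then $\dim Z^q(g)=n^+$ by \eqref{defB} and
Proposition~\ref{split}. The functions $\cos^j\xi$, $0\le j<n$, belong to
$Y^q(\theta,g_+)$, and therefore span it.

\smallskip
\emph{Step 3: a special element of $Z^q(g)$.} Assume that $B_g$ is
left-invertible and not onto. We show that there is $k\in Z^q(g)$ with
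\begin{equation}\label{special}
|k|^q/\sin\xi\in A_q(\sI).
\end{equation}

By \eqref{D}, the operator $D$ is left-invertible and not onto. The map
$s=(x-i)/(x+i)$ takes $\sI$ onto the left half $\gamma$ of the unit circle.
Put $\varrho(s)=|1+s^2|^{-1/2}$. Then $\varrho\in A_p(\sT)$, and
$\varrho\asymp(1-x^2)^{-1/2}$ on $\gamma$. Since
\[
\frac{ds}{s-s_0}=\frac{x_0+i}{x+i}\,\frac{dx}{x-x_0},
\]
the isomorphism $(W\vp)(s)=(x+i)\vp(x)$ of $\mathcal L$ onto
$L^p(\gamma,\varrho)$ transforms $S$ into the Cauchy singular integral
operator on $\gamma$.

Let $G_1(s)=G(x)$ on $\gamma$ and $G_1=1$ elsewhere. On
$L^p(\sT,\varrho)=L^p(\gamma,\varrho)\oplus L^p(\sT\setminus\gamma,\varrho)$ we
have
\[
\cD:=G_1P+Q=I+(G_1-1)P=\begin{pmatrix}WDW^{-1}&*\\0&I\end{pmatrix}.
\]
So $\cD$ is left-invertible and not onto. Put $o=(1+s^2)^{-1/(2p)}$ and
$G_2=G_1\ol o/o$. The operator $\Lambda=o^{-1}P+\ol o^{\,-1}Q$ is an isomorphism
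of $L^p$ onto $L^p(\sT,\varrho)$, multiplication by $\ol o$ is an isometry in
the opposite direction, and
\[
\ol o\,\cD\Lambda=G_2P+Q=(PG_2P+Q)(I+QG_2P).
\]
Hence $T(G_2)$ is left-invertible and not onto.

By Theorem~\ref{left}, $G_2=\theta_0hf_0/\ol{f_0}$ with $|f_0|^q\in A_q$. The
inner function $\theta_0$ is not constant, since otherwise $T(G_2)$ would be
invertible. Put
\[
v=\ol s\,\ol{f_0}\,\big(1-\theta_0(0)\ol{\theta_0}\big).
\]
Then $|v|\asymp|f_0|$, $v\in QL^q$ and
$G_2v=hf_0(\theta_0-\theta_0(0))/s\in H^q$. Thus $v$ annihilates the range of
$G_2P+Q$, so that $\ol ov$ annihilates the range of $\cD$. Applying this to
functions supported on $\gamma$, we obtain a function $v_1$ on $\sI$ with
\[
\int_\sI(D\vp)v_1\,dx=0\quad(\vp\in\mathcal L),\qquad
|v_1(x)|\asymp|f_0(s)|(\sin\xi)^{-1/p}.
\]
Define $v_2=g^{-1}v_1\sin\xi$ on $\sT_+$. Then
$|v_2|^q/\sin\xi\asymp|f_0(s)|^q$. This weight belongs to $A_q(\sI)$, because
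$x\mapsto s$ is bi-Lipschitz. In particular, $v_2\in L^q(\sT_+)$, so $v_2$
extends to an element of $X^q(\wt g)$. By \eqref{D}, this element annihilates
$\im B_g$. By Proposition~\ref{split}, $k=Jv_2=gv_2$ belongs to $Z^q(g)$, and it
satisfies \eqref{special}.

\smallskip
\emph{Step 4: necessity.} Let $R$ be a left regularizer of $B_g$. The
finite-dimensional space $\ker RB_g$ meets $t^NH^p$ trivially for large $N$.
Then $RB_gT(t^N)$ is Fredholm and injective, hence left-invertible. By
\eqref{shift}, $B_{t^{2N}g}$ is left-invertible. After increasing $N$ by one,
it is also not onto.

Step~3 gives $k\in Z^q(t^{2N}g)$ satisfying \eqref{special}. Write
$k=\theta_1k_o$ with $\theta_1$ inner and $k_o$ outer, and put
$g_+=k_o/(1+t)$. Since $t^{2N}g=k/Jk=tk/\wt k$, we get
\begin{equation}\label{prefac}
g=t^{2-2N}\,\frac{\theta_1g_+}{\wt\theta_1\wt g_+}.
\end{equation}
Condition (iii) of Definition~\ref{def} is exactly \eqref{special}. Together
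with $|\wt k|\asymp|k|$, it shows that $(1-t)/g_+\in N^+\cap L^p$. So (ii) holds
as well.

It remains to adjust the middle factor. Suppose that $\theta_1$ is a constant
multiple of $\theta_2\ol h/h$ with $h^{\pm1}\in H^\infty$. Then
\[
\theta_1/\wt\theta_1=(\theta_2/\wt\theta_2)(h_*/\wt h_*),\qquad
h_*(t):=\big(h(t)\ol{h(\ol t)}\big)^{-1},
\]
and $h_*^{\pm1}\in H^\infty$. So we may replace $\theta_1$ by $\theta_2$ and
$g_+$ by $h_*g_+$. Each Blaschke factor is a constant multiple of $t\ol h/h$
with $h=1-\ol zt$. Therefore a finite Blaschke product $\theta_1$ can be
replaced by a power of $t$. Otherwise, by Frostman's theorem, there is $z$ in
the disk such that
\[
\frac{\theta_1-z}{1-\ol z\theta_1}
=\theta_1\,\frac{\ol{1-\ol z\theta_1}}{1-\ol z\theta_1}
\]
is an infinite Blaschke product. We replace $\theta_1$ by this product, and
then replace $N-1$ of its factors by $t$. In both cases \eqref{prefac} takes
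the form \eqref{fac}.
\end{proof}

\section{$L^\infty$-generating functions}\label{s5}

Let $(a,b)$ be a matching pair with $a\in GL^\infty$. Suppose that $c$ is
$p$-factorable with index $n$ and that $\wt d$ is $q$-factorable with index
$m$, say
\begin{equation}\label{cd}
c=\frac{\theta\alpha}{\wt\theta\,\wt\alpha},\qquad
\wt d=\frac{\eta\beta}{\wt\eta\,\wt\beta},
\end{equation}
where $\theta,\eta$ are the middle factors. The function
\[
\rho:=|1+t|^2\,\theta\eta\,\alpha\beta\,\wt b^{-1}
\]
is integrable. It is even, because $\rho/\wt\rho=c\wt d\,b/\wt b=1$. Define
\[
\Gamma:Y^p(\eta,\beta)\to Y^q(\theta,\alpha)^*,\qquad
(\Gamma z)(y)=\int\rho\,yz .
\]
This bounded operator acts from a space of dimension $m^+$ to a space of
dimension $n^+$. If $0<n,m<\infty$, it is the $n\times m$ Hankel matrix
\begin{equation}\label{hankel}
\Big(\int\rho\cos^{i+j}\xi\Big)_{0\le i<n,\ 0\le j<m}.
\end{equation}
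We can now state the main result.

\begin{theorem}\label{main}
Let $a,b\in L^\infty$ satisfy $a\wt a=b\wt b$, and let $1<p<\infty$. The
operator $A=T(a)+H(b)$ is Fredholm on $H^p$ if and only if $a\in GL^\infty$, the
function $c$ is $p$-factorable, the function $\wt d$ is $q$-factorable, and one
of the following conditions holds.
\begin{enumerate}
\item Both indices $n$ and $m$ are finite.
\item Both indices are infinite and $\Gamma$ is Fredholm.
\end{enumerate}
Whenever the factorizations \eqref{cd} exist,
\begin{equation}\label{defects}
\begin{aligned}
\dim\ker A&=n^-+\dim\ker\Gamma,\\
\dim\coker A&=m^-+\dim\coker\Gamma .
\end{aligned}
\end{equation}
In particular, $\ind A=m-n$ in case {\rm(i)} and $\ind A=\ind\Gamma$ in case
{\rm(ii)}.
\end{theorem}

\begin{proof}
Let $A$ be Fredholm. Then $a\in GL^\infty$, and $A$ and $A^*$ have left
regularizers. By Proposition~\ref{split}, so do $B_c$ on $H^p$ and $B_{\wt d}$
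on $H^q$. Theorem~\ref{scalar} gives the factorizations \eqref{cd}.

Now assume only that \eqref{cd} holds. Write $A=CB$ with $B=B_c$ and
$C=\frac12B_{\wt d}^*\,b$, and let $\Gamma_0:\ker C\to X^p(c)/\im B$ be the
restriction of the quotient map. The operator $B$ maps $\ker A$ onto
$\ker\Gamma_0$, with kernel $\ker B$. Furthermore,
\[
\im C/\im A\cong X^p(c)/(\im B+\ker C)\cong\coker\Gamma_0 .
\]
By Theorem~\ref{scalar}, $\dim\ker B=n^-$. Since $B_{\wt d}$ has closed range,
$\dim\coker C=\dim\ker B_{\wt d}=m^-$. Thus \eqref{defects} holds with
$\Gamma_0$ in place of $\Gamma$.

By Proposition~\ref{split}, $\ker C=b^{-1}JZ^p(\wt d)$. Since $\im B$ is closed,
$X^p(c)/\im B$ is the dual of $JZ^q(c)$. So $\Gamma_0$ is represented by the
bilinear form
\begin{equation}\label{form}
\langle b^{-1}Jk',Jk\rangle=\int t\,\wt b^{-1}kk',\qquad
k'\in Z^p(\wt d),\quad k\in Z^q(c).
\end{equation}
According to \eqref{Z}, we substitute $k=(1+\ol t)\theta\alpha y$ and
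$k'=(1+\ol t)\eta\beta z$. The form becomes $\int\rho yz$, which proves
\eqref{defects}.

The numbers $n^-$ and $m^-$ are finite, so $A$ is Fredholm if and only if
$\Gamma$ is. This is always so when $n$ and $m$ are finite, and never when
exactly one of them is finite.
\end{proof}

\begin{corollary}\label{cor}
Let $(a,b)\in L^\infty\times L^\infty$ be a matching pair, and let
$A=T(a)+H(b)$ be Fredholm on $H^p$. Then
\begin{enumerate}
\item $A$ is right-invertible if and only if either $n\le0\le m$, or $n,m>0$
and $\Gamma$ is onto.
\item $A$ is left-invertible if and only if either $m\le0\le n$, or $n,m>0$ and
$\Gamma$ is injective.
\end{enumerate}
\end{corollary}

\begin{remark}
For finite indices, \eqref{defects} agrees with the formulas of
\cite[Theorem~4.2]{BE3}, whose matrix is \eqref{hankel} written in a basis of
Chebyshev polynomials. There, Fredholmness and factorability are two separate
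hypotheses when $a$ and $b$ are merely bounded.

Case (ii) of Theorem~\ref{main} does not occur if at least one of $c$, $d$ is
piecewise continuous. Indeed, if $c$ is piecewise continuous, then $T(\wt c)$
is Fredholm on $H^r$ for all but countably many $r$ \cite[Chapter~5]{BS}. Its
kernel contains $Z^q(c)$ when $r\le q$, so $n<\infty$. The argument for $d$ is
the same.
\end{remark}

The conditions of \cite{DS1} involve only $c$ and $d$. The next theorem shows
exactly how far such conditions can go. The matching pairs with the same
subordinated functions as $(a,b)$ are the pairs $(ea,eb)$ with even
$e\in GL^\infty$. Put $A_e=T(ea)+H(eb)$. Passing from $A$ to $A_e$ replaces
$\rho$ by $\rho/e$.

\begin{theorem}\label{sharp}
Let $(a,b)$ be a matching pair with $a\in GL^\infty$.
\begin{enumerate}
\item All operators $A_e$ are Fredholm on $H^p$ if and only if $c$ is
$p$-factorable and $\wt d$ is $q$-factorable with finite indices.
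\item If these indices are finite and positive, then for every integer $r$ with
$0\le r\le\min(n,m)$ there is $e$ such that $\dim\ker A_e=m-r$ and
$\dim\coker A_e=n-r$.
\end{enumerate}
Consequently, all operators $A_e$ are Fredholm and one-sided invertible if and
only if the factorizations exist with finite indices and $nm\le0$.
\end{theorem}

\begin{proof}
(i) By Theorem~\ref{main}, it suffices to find a non-Fredholm $A_e$ when
$n=m=\infty$. Every $k\in Z^p(g)$ satisfies $k=P(gJk)$. By Lemma~\ref{compact},
the unit balls of $Z^p(\wt d)$ and $Z^q(c)$ are therefore relatively compact
in $L^1$.

Choose $k_j\in Z^p(\wt d)$ with $\|k_j\|_p=1$ and $k_j\to0$ weakly. Then
$k_j\to0$ in measure. So there are sets $E_j$, invariant under
$t\mapsto\ol t$, whose measures tend to zero and for which
$\int_{\sT\setminus E_j}|k_j|^p\to0$. Passing to a subsequence and replacing
$E_j$ by $E_j\setminus\bigcup_{i>j}E_i$, we may assume that these sets are
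disjoint.

For fixed $j$, the set of products $kk_j$, where $k$ runs through the unit ball
of $Z^q(c)$, is relatively compact in $L^1$. To see this, approximate $k_j$ in
$L^p$ by bounded functions. The functions $\mathrm{sign}\cos N\xi$ tend to zero
in the weak$^*$ topology of $L^\infty$. Hence there is $N_j$ such that
\[
\Big|\int_{E_j}t\,\wt b^{-1}kk_j\,\mathrm{sign}\cos N_j\xi\,\Big|\le1/j
\]
for all these $k$. Put $e=\mathrm{sign}\cos N_j\xi$ on $E_j$ and $e=1$
elsewhere. The operator given by the form \eqref{form} for the pair $(ea,eb)$
maps the normalized weakly null sequence $(k_j)$ to a sequence tending to zero
in norm. It is not Fredholm, and so neither is $A_e$.

(ii) Consider the moments $\mu_j(u)=\int\rho u\cos^j\xi$, $0\le j\le n+m-2$, of
even functions $u\in L^\infty$. Since $\rho$ is even and nonzero almost
everywhere, these functionals are linearly independent. Choose $u_0$ such that
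$\mu_j(u_0)=1$ for $j=r-1$ and $\mu_j(u_0)=0$ for all other $j$. By Lyapunov's
convexity theorem, there is an even function $u_1$ with values $\pm1$ all of
whose moments vanish. For $R>\|u_0\|_\infty$ put $e=(u_0+Ru_1)^{-1}$. The
corresponding matrix \eqref{hankel} has rank $r$.

The last assertion follows from (i), (ii) and Corollary~\ref{cor}.
\end{proof}

\begin{example}
This example shows that the limits of $\ind T(c)$ and $\ind T(d)$ used in
\cite{DS1} need not exist for bounded functions, even when $n=m=0$. Let
$\lambda(\xi)=\sin^2\log\log(10/\xi)$, and let $g_+$ be the outer function with
$g_+(0)>0$ and
\[
|g_+(e^{i\xi})|=\exp\Big(-\int_{|\xi|}^\pi\lambda(\tau)\,\frac{d\tau}\tau\Big),
\qquad|\xi|\le\pi .
\]
Then $g=g_+/\wt g_+$ is a unimodular matching function. Since
$0\le\lambda\le1$, both $|g_+|$ and $\xi/|g_+|$ increase on $(0,\pi)$. Hence
$g_+$ and $(1-t)/g_+$ belong to $H^\infty$. For $E=(\xi_1,\xi_2)$, the left-hand
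side of the inequality in Definition~\ref{def}(iii) is at most
\[
(\xi_2-\xi_1)\,\xi_2\,(\pi-\xi_1)\le C(\cos\xi_1-\cos\xi_2).
\]
Thus $g$ is $p$-factorable with index $0$ for every $p$. The pair $(1,\wt g)$
has $c=\wt d=g$. By Theorem~\ref{main}, the operator $I+H(\wt g)$ is invertible
on every $H^p$, $1<p<\infty$.

On the other hand, neither $T(c)=T(g)$ nor its transpose $T(d)$ is Fredholm on
any $H^r$. Suppose that $g=G_-t^\nu G_+$ as in (W4), with exponent $r$. Then
\[
(1-t)G_+/g_+=-t^{1-\nu}G_-^{-1}(1-\ol t)/\wt g_+\in
H^1\cap t^{1-\nu}\ol{H^1}
\]
is a nonzero polynomial. So $|G_+|\asymp|\xi|^l|g_+|$ near $t=1$ for some
integer $l\ge-1$. Choose $\xi_j\to0$ with $\lambda(\xi_j)=1/r$. Then
$|g_+(e^{i\xi_jy})/g_+(e^{i\xi_j})|\to y^{1/r}$ locally uniformly in $y>0$.
Apply the condition $|G_+|^{-r}\in A_r$ to the arcs $\xi_j<\xi<R\xi_j$ and let
$j\to\infty$. It follows that $y^{-1-lr}$ satisfies the $A_r$ inequality on
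$(1,R)$ with a constant independent of $R$. This requires
$-1<-1-lr<r-1$, which no integer $l$ satisfies.
\end{example}

\begin{example}
Let $u$ be an inner function with real Fourier coefficients which is not a
finite Blaschke product, and let $e\in GL^\infty$ be even. For the pair
$(e,e\ol u^{\,2})$ we have $c=\wt d=u^2=u/\wt u$. So \eqref{cd} holds with
$\theta=\eta=u$ and $\alpha=\beta=1$. Here $n=m=\infty$ and $\rho=|1+t|^2/e$.

Let $p=2$. The space $Y^2(u,1)$ is invariant under complex conjugation, and
\[
(\Gamma z)(\ol z)=\int e^{-1}|(1+t)z|^2 .
\]
If $\mathrm{Re}\,e\ge\delta>0$, then $\Gamma$ is invertible by the Lax--Milgram
lemma. Hence $T(e)+H(e\ol u^{\,2})$ is invertible on $H^2$. By the proof of
Theorem~\ref{sharp}, the same operator is not Fredholm for some $e$ with values
$\pm1$, although $c$ and $d$ are unchanged.
\end{example}

\begin{remark}
In case (ii) of Theorem~\ref{main}, the criterion leaves one to decide whether
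the infinite-dimensional operator $\Gamma$ is Fredholm. We do not have a more
explicit test for this, and the last example shows that no test depending only
on $c$ and $d$ exists. As in \cite{DS1}, one-sided invertibility is treated
here only for Fredholm operators.
\end{remark}

\end{document}
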